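\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\pth}[4]{#1\hbox{-}#2\hbox{-}#3\hbox{-}#4}
\newcommand{\step}[1]{\bigskip\noindent\textit{#1}\bigskip}

\begin{document}

\title{Three-edge paths with a simplicial end, and a short proof of the weak
form of the $H_6$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chudnovsky and Maceli showed that if a prime graph is not split and has no
induced four-edge path, four-edge antipath or five-cycle, then it or its
complement contains the six-vertex graph $H_6$ with both leaves simplicial
and a vertex of degree three antisimplicial. We give a short, self-contained
proof. The main step is that, in these graphs, each non-simplicial vertex is
the third vertex of an induced three-edge path whose first vertex is
simplicial.
\end{abstract}

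\section{Introduction}

We consider only finite simple graphs, and write $\overline G$ for the
complement of $G$. The path and the cycle on $n$ vertices are $P_n$ and $C_n$.
The graph $\overline{P_5}$ consists of a $C_4$ and a fifth vertex whose
neighbors are two consecutive vertices of that cycle. A \textit{copy} of $H$
is an induced subgraph isomorphic to $H$, and a graph with no copy of any
member of $\mathcal F$ is \textit{$\mathcal F$-free}.

Let $v\in V(G)$ and $X\subseteq V(G)$. We write $N(v)$ for the set of
neighbors of $v$, and $N(X)$ for the set of vertices outside $X$ with a
neighbor in $X$. The \textit{non-neighbors} of $v$ are the vertices outside
$N(v)\cup\{v\}$. We call $X$ \textit{connected} when it induces a connected
graph. A vertex outside $X$ is \textit{complete} to $X$, \textit{anticomplete}
to $X$, or \textit{mixed} on $X$ when it is adjacent to all, to none, or to
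some but not all of the vertices of $X$, respectively. If $1<|X|<|V(G)|$ and
no vertex is mixed on $X$, then $X$ is \textit{homogeneous}. A graph on four
or more vertices without a homogeneous set is \textit{prime}.

A vertex is \textit{simplicial} when its neighbors form a clique, and
\textit{antisimplicial} when its non-neighbors form a stable set. A graph is
\textit{split} when its vertex set is the union of a clique and a stable set.
Complementation exchanges simplicial and antisimplicial vertices, and
preserves being prime, being split, and being
$\{P_5,\overline{P_5},C_5\}$-free.

The graph $H_6$ is obtained from $C_4$ by attaching a leaf to each of two
consecutive vertices. Our subject is the following theorem of Chudnovsky and
Maceli \cite{CM}, in which ``simplicial'' and ``antisimplicial'' refer to
whichever of $G,\overline G$ contains the copy:

\begin{theorem}\label{main}
Let $G$ be a prime $\{P_5,\overline{P_5},C_5\}$-free graph, and suppose $G$ is
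not split. Then $G$ or $\overline G$ has a copy of $H_6$ in which both
vertices of degree one are simplicial and some vertex of degree three is
antisimplicial.
\end{theorem}

The $H_6$-conjecture of Hayward and Nastos (see \cite{Nastos}) asked for both
vertices of degree three to be antisimplicial; a twelve-vertex graph in
\cite{CM} refutes it. Chudnovsky, Maceli and Penev \cite{CMP} applied
\ref{main} to decompose $\{P_5,\overline{P_5}\}$-free graphs. The later
treatment of that decomposition in \cite{six} neither uses nor reproves
\ref{main}, and we know of no earlier proof besides the original one.

That proof has three stages. It first finds a simplicial and an
antisimplicial vertex, by an eight-step analysis ending in an antisimplicial
vertex or a 1-join, followed by a separate argument for 1-joins. Using
Seinsche's theorem on $P_4$-free graphs, it then derives the result of Hayward
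and Nastos that some $P_4$ has simplicial ends and antisimplicial middle
vertices. Lastly, it grows this $P_4$ into a five-part partition, which is
examined in six steps. We avoid the 1-joins, both of these theorems and the
five-part partition, by means of one statement that needs a single extremal
choice:

\begin{theorem}\label{key}
If $u$ is a non-simplicial vertex of a prime
$\{P_5,\overline{P_5},C_5\}$-free graph, then there is an induced path
$\pth wxuy$ with $w$ simplicial.
\end{theorem}

This is in the spirit of a result of Farber and Jamison \cite{FJ}, that each
non-simplicial vertex of a chordal graph lies on an induced path between
simplicial vertices, and of related work of Dragan, Nicolai and Brandst\"adt
\cite{DNB} on larger classes. The extremal choice adapts a familiar way of
finding a simplicial vertex in a chordal graph, namely taking a maximal
connected set that is not dominating; compare the moplexes of Berry and Bordat
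\cite{BB}. Here the set must leave undominated a vertex that starts a path
$\pth wxuy$. Other borrowed ideas are credited where they occur, and
everything we use is proved below.

Section 2 is devoted to \ref{key}, and in Section 3 we deduce \ref{main}.

\section{Finding Simplicial Vertices}

Our goal in this section is \ref{key}. For a vertex $u$, let $W(u)$ be the set
of all $w$ such that $\pth wxuy$ is an induced path for some $x,y$. Every
member of $W(u)$ is a non-neighbor of $u$.

We need two known observations. The first is due to Ho\`ang and Khouzam
\cite{HK}; see also \cite{CM}.

\begin{theorem}\label{start}
If $u$ is a non-simplicial vertex of a prime graph $G$, then
$W(u)\neq\emptyset$.
\end{theorem}

\begin{proof}
As $N(u)$ is not a clique, the subgraph of $\overline G$ that it induces has a
component whose vertex set $M$ has size at least two. Since $G$ is prime, some
$w\notin M$ is mixed on $M$. Now $u$ and all vertices of $N(u)\setminus M$ are
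complete to $M$, so $w$ is a non-neighbor of $u$. Since $M$ is connected in
$\overline G$, some $x\in M\cap N(w)$ and $y\in M\setminus N(w)$ are
non-adjacent in $G$. Then $\pth wxuy$ is an induced path.
\end{proof}

The second appears as 3.6 in \cite{CMP}.

\begin{theorem}\label{spread}
Let $\pth wxuy$ be an induced path in a $\{P_5,\overline{P_5},C_5\}$-free
graph, and let $X$ be a connected set of non-neighbors of $u$ with $w\in X$.
Then $x$ is complete to $X$ and $y$ is anticomplete to $X$. In particular,
$X\subseteq W(u)$.
\end{theorem}

\begin{proof}
Let $w'\in X$ be adjacent to $w$. If $w'$ is adjacent to neither of $x,y$, to
$y$ only, or to both, then $\{w',w,x,u,y\}$ induces $P_5$, $C_5$ or
$\overline{P_5}$, respectively. So $\pth{w'}xuy$ is also an induced path.
Repeating this along paths in $X$ gives the result.
\end{proof}

With these in hand we turn to \ref{key}.

\begin{proof}[Proof of \ref{key}]
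Choose a maximal connected set $X$ containing $u$ subject to the condition
that
$$R=W(u)\setminus (X\cup N(X))$$
is non-empty. This is possible because $\{u\}$ qualifies, by \ref{start}. Let
$Z$ be the set of vertices outside $X\cup N(X)\cup R$. Thus, each vertex of
$Z$ is a non-neighbor of $u$ and lies outside $W(u)$.

\step{(1) $R$ consists of one vertex $w$, and $N(w)=N(X)$.}

\noindent Each $v\in N(X)$ is complete to $R$, for otherwise we could add $v$
to $X$. Each vertex of $X$ is anticomplete to $R$ by the definition of $R$. So
is each vertex of $Z$, since by \ref{spread} a non-neighbor of $u$ with a
neighbor in $W(u)$ is itself in $W(u)$. Hence no vertex is mixed on $R$. As
the graph is prime and $u\notin R$, we get $|R|=1$, and (1) follows.

\bigskip

\noindent Since $w\in W(u)$, it remains to show that $w$ is simplicial. If it
is not, then \ref{start} gives an induced path $\pth zpwq$, and $p,q\in N(X)$
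by (1).

\step{(2) No vertex of $X$ is mixed on $\{p,q\}$.}

\noindent If $v\in X$ is mixed on $\{p,q\}$, then $\pth vpwq$ or $\pth vqwp$
is an induced path. As $X$ is a connected set of non-neighbors of $w$,
\ref{spread} makes one of $p,q$ anticomplete to $X$. But both lie in $N(X)$,
and so (2) holds.

\bigskip

\noindent We have $z\notin X$ by (2), and $z\notin N(X)\cup R$ by (1). Hence
$z\in Z$. By (2) again, $u$ is complete or anticomplete to $\{p,q\}$. In the
first case, $\pth zpuq$ is an induced path. In the second, $\{w,p,z\}$ is a
connected set of non-neighbors of $u$, and so lies in $W(u)$ by \ref{spread}.
Either way $z\in W(u)$, which is impossible for a vertex of $Z$. Therefore $w$
is simplicial, and \ref{key} holds.
\end{proof}

\section{The Weak $H_6$-Conjecture}

We now derive \ref{main}, repeated below for convenience. The sets $A$ and
$S$, and the shape of the final configuration, are adapted from the last stage
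of the proof in \cite{CM}.

\begin{theorem}\label{again}
Let $G$ be a prime $\{P_5,\overline{P_5},C_5\}$-free graph, and suppose $G$ is
not split. Then $G$ or $\overline G$ has a copy of $H_6$ in which both
vertices of degree one are simplicial and some vertex of degree three is
antisimplicial.
\end{theorem}

\begin{proof}
Let $A$ consist of the antisimplicial vertices that have a simplicial
neighbor, and $S$ of the simplicial vertices that have an antisimplicial
non-neighbor. No vertex $v$ is both simplicial and antisimplicial, since
$N(v)$ and $V(G)\setminus N(v)$ would show $G$ to be split. In particular,
$A\cap S=\emptyset$.

By \ref{key}, $G$ has a simplicial vertex. This vertex is not simplicial in
$\overline G$, so by \ref{key} applied to $\overline G$, it has an
antisimplicial neighbor in $G$. Hence $A\ne\emptyset$.

\step{(1) Some vertex of $A$ has a non-neighbor outside $S$, or some vertex of
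$S$ has a neighbor outside $A$.}

\noindent Otherwise $A$ is a clique, $S$ is stable, and each vertex of
$B=V(G)\setminus(A\cup S)$ is complete to $A$ and anticomplete to $S$. Since
$G$ is prime and $A\neq\emptyset$, it follows that $|B|\le 1$. Then $A\cup B$
is a clique, and $G$ is split. This contradiction gives (1).

\bigskip

\noindent Complementation exchanges $A$ with $S$, and so exchanges the two
outcomes of (1). We may therefore assume that some $a\in A$ has a non-neighbor
$u\notin S$. By the definition of $S$, $u$ is not simplicial, and \ref{key}
gives an induced path $\pth wxuy$ with $w$ simplicial. The non-neighbors of
$a$ form a stable set containing $u$, so $a$ is adjacent to $x$ and $y$. Thus,
$C=\{a,x,u,y\}$ induces a $C_4$. Let $s$ be a simplicial neighbor of $a$.

A simplicial vertex lies outside $C$ and has at most one neighbor in $C$: its
neighbors there form a clique, and two consecutive ones would give a
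$\overline{P_5}$. Hence $N(s)\cap C=\{a\}$ and $N(w)\cap C=\{x\}$. In
particular $s\neq w$. Also $s$ is non-adjacent to $w$, as otherwise $a$ and
$w$ would be non-adjacent neighbors of $s$. So $C\cup\{s,w\}$ induces a copy
of $H_6$, with the simplicial vertices $s,w$ of degree one and the
antisimplicial vertex $a$ of degree three. This establishes \ref{again}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BB} A. Berry and J.-P. Bordat, Separability generalizes Dirac's
theorem, \textit{Discrete Applied Mathematics} 84 (1998), 43--53.

\bibitem{six} M. Chudnovsky, L. Esperet, L. Lemoine, P. Maceli, F. Maffray and
I. Penev, Graphs with no induced five-vertex path or antipath,
arXiv:1410.0871.

\bibitem{CM} M. Chudnovsky and P. Maceli, Simplicial vertices in graphs with
no induced four-edge path or four-edge antipath, and the $H_6$-conjecture,
\textit{Journal of Graph Theory} 76 (2014), 249--261; arXiv:1302.0404.

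\bibitem{CMP} M. Chudnovsky, P. Maceli and I. Penev, Excluding four-edge paths
and their complements, arXiv:1302.0405.

\bibitem{DNB} F. F. Dragan, F. Nicolai and A. Brandst\"adt, Convexity and
HHD-free graphs, \textit{SIAM Journal on Discrete Mathematics} 12 (1999),
119--135.

\bibitem{FJ} M. Farber and R. E. Jamison, Convexity in graphs and hypergraphs,
\textit{SIAM Journal on Algebraic and Discrete Methods} 7 (1986), 433--444.

\bibitem{HK} C. T. Ho\`ang and N. Khouzam, On brittle graphs, \textit{Journal
of Graph Theory} 12 (1988), 391--404.

\bibitem{Nastos} J. Nastos, \textit{$(P_5,\overline{P_5})$-free Graphs},
M.Sc.\ thesis, University of Alberta, 2006.

\end{thebibliography}

\end{document}
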